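\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Sharp Morrey-Sobolev inequalities on submanifolds]{Sharp and stable Morrey-Sobolev inequalities on submanifolds of Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J60; Secondary 53C42, 46E35}
\keywords{Morrey-Sobolev inequality; Cartan-Hadamard manifold; mean curvature; sharp constant; rigidity; stability}

\begin{abstract}
Let $\Sigma$ be an $n$-dimensional immersed submanifold of a Cartan-Hadamard manifold, of any codimension (zero included) and with arbitrary mean curvature vector $H$. For $p>n$, with $\nabla u+uH$ in place of the gradient, we show the following.

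$\bullet$ The Morrey-Sobolev inequalities with support-bound and with $L^q$-bound hold on $\Sigma$ with their {\it sharp Euclidean constants}. Under a negative upper bound on the ambient curvature, the first holds with the sharp hyperbolic constant. Every extremal is supported on a totally geodesic ball of constant curvature.

$\bullet$ The Euclidean form of the inequality with support-bound is {\it stable} at the level of gradients, with optimal powers of the deficit and with constants depending only on $p$ and $n$.

The proofs use no isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p>n\geq2$. Talenti \cite{Talenti} found the best constants in two estimates for the supremum of a function on $\mathbb R^n$. Both involve the $L^p$ norm of the gradient, combined either with the volume of the support or with the $L^1$ norm. Krist\'aly \cite[Theorems 1.1 and 1.3]{K} carried them over, by symmetrization, to Cartan-Hadamard manifolds satisfying the Cartan-Hadamard conjecture. He also showed that the manifold is Euclidean if it has extremals of every support volume concentrated around one point. The companion problem for non-negative Ricci curvature, where the sharp constants are due to Krist\'aly, Mester and Mezei \cite{KMM}, is not considered here.

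Proofs of the Cartan-Hadamard conjecture have recently appeared: see Chen, Ghomi and Wang \cite{CGW} for $n\leq9$, and OpenAI \cite{OAI} and Agnoletto, Da Silva, Nardulli and Resende \cite{ADNR} for all dimensions and all non-positive curvature bounds. The theorems of \cite{K} thus become unconditional. We go beyond this in two directions. We prove the sharp inequalities on {\it every submanifold} of a Cartan-Hadamard manifold, and we make the description of extremals {\it quantitative}.

On submanifolds, Sobolev inequalities go back to Michael and Simon \cite{MS} and Hoffman and Spruck \cite{HS}. The sharp isoperimetric inequality needed for symmetrization is available for area-minimizing submanifolds, see \cite{Almgren,OAI2,Lytchak}. For general minimal submanifolds of Euclidean space it was proved by Brendle \cite{Brendle} in codimension at most two, and by Han and Xu in codimension at most four (see the account in \cite{CM}). The codimension-free constants of Balogh, Krist\'aly and Mester \cite{BKM} are larger than the Euclidean ones. For non-minimal submanifolds, the P\'olya-Szeg\H o inequalities of \cite{AB,DLLP} require small total mean curvature. Sharp inequalities in every codimension are known for quadratic energies, see Case and Mengesha \cite{CM} and Chen and Ma \cite{ChenMa}. We know of no such result for $p>n$.

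\medskip
\noindent{\bf Setting.} Throughout, $(M,g)$ is a complete, simply connected manifold with sectional curvature at most $-k^2$, where $k\geq0$. The choice $k=0$ is allowed for every Cartan-Hadamard manifold. Further, $\iota:\Sigma\to M$ is a smooth isometric immersion of an $n$-dimensional manifold without boundary. We assume neither completeness nor properness, and $\Sigma=M$ is allowed. The symbols $\nabla$, $d$, $B(x,\lambda)$ and $\Vol$ refer to the intrinsic geometry of $\Sigma$, and $H$ is the trace of the second fundamental form.

Let $W^{1,p}_c(\Sigma)$ be the space of continuous, compactly supported functions of class $W^{1,p}$. It contains the compactly supported Lipschitz functions. For $u\in W^{1,p}_c(\Sigma)$ put
$$\Omega_u=\{u\neq0\},\qquad Du=\nabla u+uH.$$
Thus $|Du|=(|\nabla u|^2+u^2|H|^2)^{1/2}$ is the quantity appearing in Brendle's inequality \cite{Brendle}, and $Du=\nabla u$ if $\Sigma$ is minimal or $\Sigma=M$.

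Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, $p'=\frac p{p-1}$ and $\beta=\frac{p-n}{p-1}\in(0,1)$. Put $s(t)=\sinh(kt)/k$ if $k>0$, $s(t)=t$ if $k=0$, and
$$V_k(\lambda)=n\omega_n\int_0^\lambda s(t)^{n-1}\dd t,\qquad G_k(\lambda)=\int_0^\lambda s(t)^{\frac{1-n}{p-1}}\dd t .$$
We call $B(x_0,\lambda)$ a {\it $k$-model ball} if it is relatively compact in $\Sigma$, totally geodesic in $M$, and isometric (centre to centre) to a ball of radius $\lambda$ in the simply connected $n$-dimensional space form of curvature $-k^2$.

\medskip
\noindent(I) {\bf Sharp Morrey-Sobolev inequality with support-bound.} The first inequality under study is
$$\|u\|_{L^\infty(\Sigma)}\leq C\,\Vol(\Omega_u)^{\frac1n-\frac1p}\|Du\|_{L^p(\Sigma)},\quad\forall u\in W^{1,p}_c(\Sigma).\eqno{{\bf(MS)}^1_C}$$
For $\Sigma=M=\mathbb R^n$ the best constant, found in \cite[Theorem 2.E]{Talenti}, is
$${\sf C}_1(p,n)=n^{-\frac1p}\omega_n^{-\frac1n}\beta^{-\frac1{p'}},$$
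and it is attained by $(1-|x|^\beta)_+$.

\begin{theorem}\label{T1}
Let $\Sigma$ and $M$ be as above, and let $p>n\geq 2$.
\begin{itemize}
\item[\rm(i)] {\rm[Sharpness]} ${\bf(MS)}^1_C$ holds on $\Sigma$ if and only if $C\geq{\sf C}_1(p,n)$.
\item[\rm(ii)] {\rm[Curvature]} If $u\in W^{1,p}_c(\Sigma)\setminus\{0\}$ and $V_k(\lambda)=\Vol(\Omega_u)$, then
\begin{equation}\label{main}
\|u\|_{L^\infty(\Sigma)}\leq(n\omega_n)^{-\frac1p}G_k(\lambda)^{\frac1{p'}}\|Du\|_{L^p(\Sigma)}.
\end{equation}
For $k=0$ this is ${\bf(MS)}^1_{{\sf C}_1(p,n)}$.
\item[\rm(iii)] {\rm[Extremals]} Equality holds in \eqref{main} if and only if $\Omega_u$ is a $k$-model ball $B(x_0,\lambda)$ and $u=c\,\big(G_k(\lambda)-G_k(d(x_0,\cdot))\big)$ on it, for some $c\neq0$.
\end{itemize}
\end{theorem}

Part (iii) concerns a single extremal, with no assumption on its level sets. For $\Sigma=M$, inequality \eqref{main} also follows from \cite{OAI,ADNR} by symmetrization, so in that case only our proof of it is new. The next theorem appears to be new for $\Sigma=M$ as well.

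Define the deficit of $u\neq0$ by
$$\delta(u)=\left(\frac{{\sf C}_1(p,n)\Vol(\Omega_u)^{\frac1n-\frac1p}\|Du\|_{L^p(\Sigma)}}{\|u\|_{L^\infty(\Sigma)}}\right)^p-1 .$$
It is unchanged when $u$ or $g$ is multiplied by a constant, so the normalization below is no restriction.

\begin{theorem}\label{T2}
There is $K=K(p,n)$ with the following property. Let $u\in W^{1,p}_c(\Sigma)$ satisfy $\Vol(\Omega_u)=\omega_n$ and $u(x_0)=\|u\|_{L^\infty(\Sigma)}=1$. Let $\delta=\delta(u)$, let $r$ be the distance in $M$ from $\iota(x_0)$, and let $\nu$ be its gradient in $M$.
\begin{itemize}
\item[\rm(i)] {\rm[Stability]} The field $\Theta=\beta^{-1}\min\{r,1\}^{1-\beta}Du+\nu$ satisfies
\begin{equation}\label{st1}
\int_{\Omega_u}\big(|\Theta|^2+|\Theta|^p\big)\dd V\leq K\delta .
\end{equation}
Moreover,
\begin{equation}\label{st2}
\Vol(\Omega_u\cap\{r\geq1\})\leq K\sqrt\delta .
\end{equation}
\item[\rm(ii)] {\rm[Codimension zero]} Let $\Sigma=M$, and let $\Vol_e$ be the Euclidean volume in $T_{x_0}M$. Then
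\begin{equation}\label{st3}
0\leq\Vol(\Omega_u)-\Vol_e(\exp_{x_0}^{-1}\Omega_u)\leq K\delta .
\end{equation}
With $U=(1-r^\beta)_+$ and $\mathcal V=\Vol(B(x_0,1))-\omega_n\geq0$, one has
\begin{equation}\label{st4}
\beta^p\,\mathcal V\leq\|\nabla u-\nabla U\|^p_{L^p(M)}\leq K\big(\sqrt\delta+\delta+\mathcal V\big).
\end{equation}
\item[\rm(iii)] {\rm[Optimality]} Even for $\Sigma=M=\mathbb R^n$, where $\mathcal V=0$, the orders of the right-hand sides of \eqref{st1}, \eqref{st2} and \eqref{st4} as $\delta\to0$ cannot be improved.
\end{itemize}
\end{theorem}

The closest earlier stability results are Euclidean. Cianchi \cite{Cianchi} bounded the distance of $u$ itself from the extremals. Das and Roy \cite{DR} note that his inequality does not carry over as it stands to the distance between gradients, and they prove estimates for a weakened distance. Estimate \eqref{st4} has a different form, with two powers of the deficit, and controls the full gradient distance.

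\medskip
\noindent(II) {\bf Sharp Morrey-Sobolev inequality with $L^q$-bound.} For $q\in[1,\infty)$ and $\eta=\frac{np}{np+q(p-n)}$, the second inequality is
$$\|u\|_{L^\infty(\Sigma)}\leq C\,\|u\|_{L^q(\Sigma)}^{1-\eta}\|Du\|_{L^p(\Sigma)}^\eta,\quad\forall u\in W^{1,p}_c(\Sigma).\eqno{{\bf(MS)}^2_C}$$
For $\Sigma=M=\mathbb R^n$ this is a Gagliardo-Nirenberg inequality, and we denote its best constant by ${\sf C}_2(p,q,n)$. For $q=1$, the case treated in \cite{K}, the constant is computed in \cite[Theorem 2.C]{Talenti}. It is then attained by the radial profiles
$$v(t)=\int_t^\lambda z^{\frac{1-n}{p-1}}(\lambda^n-z^n)^{\frac1{p-1}}\dd z,\qquad 0\leq t\leq\lambda .$$

\begin{theorem}\label{T3}
Let $\Sigma$ and $M$ be as above, $p>n\geq2$ and $q\in[1,\infty)$.
\begin{itemize}
\item[\rm(i)] {\rm[Sharpness]} ${\bf(MS)}^2_C$ holds on $\Sigma$ if and only if $C\geq{\sf C}_2(p,q,n)$.
\item[\rm(ii)] {\rm[Extremals]} A function $u\in W^{1,p}_c(\Sigma)\setminus\{0\}$ gives equality with $C={\sf C}_2(p,q,n)$ if and only if $\Omega_u$ is a $0$-model ball $B(x_0,\lambda)$ and $u=v(d(x_0,\cdot))$ on it, where $v(|\cdot|)$, extended by zero, is an extremal in $\mathbb R^n$.
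\end{itemize}
\end{theorem}

{\it Method.} We use the vector field and the divergence identity behind the classical monotonicity formula, see \cite{MS,HS}. Comparison for the extrinsic distance is also the basis of the $p$-capacity bounds of Holopainen, Markvorsen and Palmer \cite{HMP}, which are expressed through radii of extrinsic balls. To obtain bounds through volume, we work on each trajectory of the field separately, in the spirit of the length-area method, and parametrize it by the volume it has swept out. The main observation is that the trajectory then has speed at most one on a minimal submanifold. In general, a damping factor along the trajectory accounts for the mean curvature.

{\it Organization of the paper.} Section \ref{S2} lists the classical facts we rely on, and Section \ref{S3} constructs the coordinates just described. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

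\section{Preliminaries}\label{S2}

Fix $x_0\in\Sigma$ and let $o=\iota(x_0)$. Let $r$ be the distance in $M$ from $o$, and let $\nu$ be its unit gradient in $M$. We use the same letters for their pull-backs to $\Sigma$. The set $\{r=0\}\subset\Sigma$ is discrete, and away from it $\nabla r$ is the tangential part of $\nu$. The function $f=\int_0^rs(t)\dd t$ is smooth on $M$.

The following statements are the comparison theorems of Rauch and G\"unther and the Hessian comparison theorem, see \cite{Chavel,GW}.

\begin{theorem}\label{comp}{\rm[Comparison]} The map $\exp_o^M$ is a diffeomorphism, and:
\begin{itemize}
\item[\rm(a)] in geodesic polar coordinates at $o$, $g\geq{\rm d}r^2+s(r)^2g_{\rm round}$;
\item[\rm(b)] ${\rm Hess}_Mf\geq s'(r)g$, with equality at $o$;
\item[\rm(c)] if $\Sigma=M$, then $t\mapsto t^{-n}\Vol(B(x_0,t))$ is non-decreasing.
\end{itemize}
\end{theorem}

Consider the smooth vector field $X=\nabla f=s(r)\nabla r$ on $\Sigma$. By (b),
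\begin{equation}\label{div}
{\rm div}X=a+h,\qquad a:={\rm tr}_{T\Sigma}{\rm Hess}_Mf\geq ns'(r),\qquad h:=s(r)\langle H,\nu\rangle .
\end{equation}
The field $X$ vanishes at $x_0$, and its linearization there is the identity. There are no resonances, so the following case of Sternberg's theorem \cite{Sternberg} applies.

\begin{theorem}\label{lin}{\rm[Linearization]} Let a smooth vector field vanish at $x_0$, with the identity as its linearization. Then there is a smooth diffeomorphism $\phi$ from a ball about $0$ in $T_{x_0}\Sigma$ onto a neighbourhood of $x_0$, with $\phi(0)=x_0$ and ${\rm d}\phi_0={\rm Id}$, such that the curves $t\mapsto\phi(e^ty)$ are integral curves of the field.
\end{theorem}

We write $\mathbb S$ for the unit sphere of $T_{x_0}\Sigma$ and ${\rm d}\theta$ for its measure, of total mass $n\omega_n$. On $(0,\infty)\times\mathbb S$ we use the volume measure of the space form,
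$${\rm d}\mu=s(\sigma)^{n-1}\dd\sigma\dd\theta .$$
Finally, $h_\pm=\max\{\pm h,0\}$.

\section{Volume-preserving polar coordinates}\label{S3}

In this section $0\leq u\in W^{1,p}_c(\Sigma)$, $\Omega=\Omega_u$ and $x_0\in\Omega$.

\begin{proposition}\label{key}
There are a function $L:\mathbb S\to(0,\infty]$, for which $E=\{(\sigma,\theta):0<\sigma<L(\theta)\}$ is open, a diffeomorphism $\Psi$ of $E$ onto an open subset of $\Omega$, and a continuous function $w$ on $E$, such that:
\begin{itemize}
\item[\rm(a)] $\Psi^*({\rm d}V)={\rm d}\mu$ and $0<w\leq u\circ\Psi$;
\item[\rm(b)] for a.e. $\theta$ one has $L(\theta)<\infty$, and $w_\theta=w(\cdot,\theta)$ extends to an absolutely continuous function on $[0,L(\theta)]$ with $w_\theta(0)=u(x_0)$ and $w_\theta(L(\theta))=0$;
\item[\rm(c)] $|\partial_\sigma w|\leq|Du|\circ\Psi$ a.e. in $E$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: the flow.} Regard $X$ as a vector field on the open manifold $\Omega$, and take $\phi$ from Theorem \ref{lin}. For $\theta\in\mathbb S$, let $\Gamma(\cdot,\theta):(-\infty,T(\theta))\to\Omega$ be the maximal integral curve which equals $\phi(e^t\theta)$ for very negative $t$.

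The set $\{t<T(\theta)\}$ is open. Locally on it, $\Gamma$ is the composition of $(t,\theta)\mapsto\phi(e^{t-t_0}\theta)$ with the time-$t_0$ flow, for a large $t_0$. Hence $\Gamma$ is a local diffeomorphism. It is injective, as one sees by flowing backwards into the range of $\phi$. The curves are non-constant, so $X\neq0$, and therefore $r>0$, along them.

Write $\Gamma^*({\rm d}V)=W\dd t\dd\theta$, and denote $\partial_t$ by a dot. By Liouville's formula and \eqref{div},
\begin{equation}\label{ode}
\dot W=(a+h)W,\qquad\dot r=s(r)|\nabla r|^2 .
\end{equation}
Since ${\rm d}\phi_0={\rm Id}$, as $t\to-\infty$ we have
\begin{equation}\label{asy}
e^{-t}r\to1,\qquad e^{-nt}W\to1,\qquad h=O(e^t),
\end{equation}
uniformly in $\theta$. Define a damping factor $Q\in(0,1]$ and two positive radii $\rho$ and $\sigma$ by
\begin{equation}\label{defs}
\begin{gathered}
Q=\exp\Big(-\int_{-\infty}^th_-\dd t'\Big),\qquad s(\rho)^{n-1}=\frac W{Q\,s(r)},\\
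\int_0^\sigma s(z)^{n-1}\dd z=\int_{-\infty}^tW\dd t' .
\end{gathered}
\end{equation}
The function $\sigma$ is smooth, while $Q$ and $\rho$ are continuous and of class $C^1$ in $t$. By \eqref{asy}, $Q$, $e^{-t}\rho$ and $e^{-t}\sigma$ tend to $1$ as $t\to-\infty$.

Since $\dot\sigma>0$, the map $(t,\theta)\mapsto(\sigma,\theta)$ is a diffeomorphism onto an open set $E$ of the stated form. Let $\Psi$ be $\Gamma$ written in the variables $(\sigma,\theta)$, and put $w=Qu$. From now on we identify $E$ with $\Psi(E)$. As $s(\sigma)^{n-1}\dot\sigma=W$, assertion (a) holds.

\smallskip
{\it Step 2: comparison of the radii.} By \eqref{div}, \eqref{ode} and \eqref{defs},
\begin{equation}\label{log}
(n-1)\,\partial_t\log s(\rho)=a+h_+-s'(r)|\nabla r|^2\geq(n-|\nabla r|^2)\,s'(r).
\end{equation}
Since $|\nabla r|\leq1$, it follows that $\partial_t\log s(\rho)\geq s'(r)\geq\partial_t\log s(r)$. The quotient $s(\rho)/s(r)$ tends to $1$ at $-\infty$, and so
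\begin{equation}\label{rrho}
r\leq\rho .
\end{equation}
The function $s/s'$ is increasing. Thus \eqref{log} and \eqref{rrho} give
\begin{equation}\label{rhodot}
\dot\rho\geq\frac{n-|\nabla r|^2}{n-1}\,s'(r)\,\frac{s(\rho)}{s'(\rho)}\geq\frac{n-|\nabla r|^2}{n-1}\,s(r)\geq s(r),
\end{equation}
and consequently
\begin{equation}\label{mono}
s(\sigma)^{n-1}\dot\sigma=W=Q\,s(r)\,s(\rho)^{n-1}\leq s(\rho)^{n-1}\dot\rho .
\end{equation}
So $V_k(\rho)-V_k(\sigma)$ is non-decreasing in $t$ and tends to $0$ at $-\infty$. In particular,
\begin{equation}\label{sigrho}
\sigma\leq\rho .
\end{equation}

We record two further bounds. The function $P=W/Q$ satisfies $\dot P=(a+h_+)P\geq nP$. Hence $P\geq e^{nt}$ by \eqref{asy}, that is,
\begin{equation}\label{Qb}
Q\leq e^{-nt}W .
\end{equation}
If $k=0$, then $P=r\rho^{n-1}$ and $\dot P\geq nW=\partial_t(\sigma^n)$. Therefore
\begin{equation}\label{flat}
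\sigma^n\leq r\rho^{n-1}\qquad(k=0).
\end{equation}

\smallskip
{\it Step 3: the derivative of $w$.} The function $u\circ\Gamma$ is continuous and locally of class $W^{1,p}$. For a.e. $\theta$ it is therefore locally absolutely continuous in $t$, with derivative $\langle\nabla u,X\rangle$. Put
$$Z=\nabla r\ \text{ where }h\geq0,\qquad Z=\nu\ \text{ where }h<0 .$$
In both cases $\langle Z,\nu\rangle=|Z|^2\leq1$. Since $\nabla u$ is tangent and $H$ is normal,
$$\partial_t(Qu)=Q\big(s(r)\langle\nabla u,\nabla r\rangle-h_-u\big)=Q\,s(r)\langle Du,Z\rangle .$$
Dividing by $\dot\sigma$ and using the equalities in \eqref{mono}, we obtain
\begin{equation}\label{wder}
\partial_\sigma w=\langle Du,Y\rangle,\qquad Y:=\Big(\frac{s(\sigma)}{s(\rho)}\Big)^{n-1}Z .
\end{equation}
By \eqref{sigrho}, $|Y|\leq1$. This proves (c).

\smallskip
{\it Step 4: the endpoints.} By (a) and (c), $\mu(E)<\infty$ and $\partial_\sigma w\in L^p(E,\mu)$. So for a.e. $\theta$ we have $L(\theta)<\infty$ and, by H\"older's inequality,
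$$\int_0^{L(\theta)}|w_\theta'|\dd\sigma\leq\Big(\int_0^{L(\theta)}|w_\theta'|^ps(\sigma)^{n-1}\dd\sigma\Big)^{\frac1p}G_k(L(\theta))^{\frac1{p'}}<\infty .$$
Here $G_k$ is finite because $p>n$. For such $\theta$, the function $w_\theta$ extends absolutely continuously to $[0,L(\theta)]$, and $w_\theta(0)=u(x_0)$.

If $T(\theta)<\infty$, the curve eventually leaves each compact subset of $\Omega$, in particular each set $\{u\geq\varepsilon\}$ with $\varepsilon>0$. Then $u\to0$ along it. If $T(\theta)=\infty$, the condition $L(\theta)<\infty$ means that $\int_{\mathbb R}W\dd t<\infty$. Since $Q$ is non-increasing, \eqref{Qb} then forces $Q\to0$. In both cases $w_\theta(L(\theta))=0$.
\end{proof}

Both equality cases will be deduced from the next statement.

\begin{proposition}\label{rigid}
For the objects just constructed, assume that:
\begin{itemize}
\item[\rm(1)] $\Vol(\Omega\setminus\Psi(E))=0$;
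\item[\rm(2)] $|\partial_\sigma w|=|Du|$ a.e. in $E$;
\item[\rm(3)] there are $\lambda>0$ and a function $v$ on $[0,\lambda]$ such that $L(\theta)=\lambda$ and $w_\theta=v$ for a.e. $\theta$.
\end{itemize}
Then $\Omega=B(x_0,\lambda)$ is a $k$-model ball, and $u=v(d(x_0,\cdot))$ on it.
\end{proposition}

\begin{proof}
Call $\theta$ good if Proposition \ref{key} (b) and (3) hold for it, and if (2) and \eqref{wder} hold a.e. on its curve. Good directions have full measure, so they are dense.

Fix a good $\theta$. The function $v$ is positive on $[0,\lambda)$ and vanishes at $\lambda$. Hence $v'\neq0$ on a subset of positive measure of every interval $(\lambda-\varepsilon,\lambda)$. At almost all of these points (2) gives $|Y|=1$, so $\sigma=\rho$. Since $V_k(\rho)-V_k(\sigma)$ is non-negative and non-decreasing, $\sigma=\rho$ on the whole curve.

Now \eqref{mono} and \eqref{rhodot} give $Q=1$, $\dot\rho=s(r)$ and $|\nabla r|=1$. Then $\dot r=\dot\rho$, so $r=\rho=\sigma$ and $Y=\nabla r=\nu$. It follows that $\iota(\Psi(\sigma,\theta))=\exp^M_o(\sigma\theta)$. Along this curve $u=v(r)$, and (2) reads $|\langle\nabla u,\nabla r\rangle|=|Du|$, which gives $H=0$.

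The good curves are geodesics of $M$, hence of $\Sigma$, and they lie in the compact support of $u$. By continuous dependence, a unit speed geodesic of $\Sigma$ issuing from $x_0$ in any direction stays in this compact set at all times less than $\lambda$ for which it is defined. Therefore $\exp^\Sigma_{x_0}$ is defined on $\{|y|<\lambda\}$, and by density $\iota\circ\exp^\Sigma_{x_0}=\exp_o^M$ there. So $\exp^\Sigma_{x_0}$ maps $\{|y|<\lambda\}$ diffeomorphically onto a relatively compact open set $\mathcal B$.

By continuity, $u=v(r)>0$ and $H=0$ on $\mathcal B$, while $r=\lambda$ and $u=0$ on $\partial\mathcal B$. As $r\leq d(x_0,\cdot)$, with equality on $\mathcal B$, we get $\mathcal B=B(x_0,\lambda)$. The set $\Omega\setminus\mathcal B=\Omega\setminus\overline{\mathcal B}$ is open, and it is null by (1). Hence $\Omega=\mathcal B$ and $\Vol(\mathcal B)=\mu(E)=V_k(\lambda)$.

By Theorem \ref{comp} (a), the metric of $\mathcal B$ in polar coordinates dominates that of the ball of radius $\lambda$ in the space form. The volumes agree, so the metrics agree. Finally, if ${\rm II}$ is the second fundamental form, the traced Gauss equation on $\mathcal B$ gives
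$$-n(n-1)k^2\leq-n(n-1)k^2+|H|^2-|{\rm II}|^2 .$$
Since $H=0$, we conclude that ${\rm II}=0$.
\end{proof}

\section{Sharp Morrey-Sobolev inequality with support-bound}\label{S4}

We begin with the usual concentration argument, as in \cite[Propositions 3.1 and 4.1]{K}.

\begin{proposition}\label{low}
If ${\bf(MS)}^1_C$ holds on $\Sigma$, then $C\geq{\sf C}_1(p,n)$. If ${\bf(MS)}^2_C$ holds on $\Sigma$, then $C\geq{\sf C}_2(p,q,n)$.
\end{proposition}

\begin{proof}
Given $v\in W^{1,p}_c(\mathbb R^n)\setminus\{0\}$, put $u_\varepsilon(y)=v(y/\varepsilon)$ in normal coordinates at a point of $\Sigma$. The supremum norm is unchanged. As $\varepsilon\to0$,
$$\Vol(\Omega_{u_\varepsilon})\sim\varepsilon^n\Vol_e(\Omega_v),\quad\|u_\varepsilon\|_q\sim\varepsilon^{\frac nq}\|v\|_q,\quad\|\nabla u_\varepsilon\|_p\sim\varepsilon^{\frac np-1}\|\nabla v\|_p,$$
whereas $\|u_\varepsilon H\|_p=O(\varepsilon^{n/p})$. The powers of $\varepsilon$ cancel in both inequalities. In the limit, $v$ satisfies the corresponding Euclidean inequality with the constant $C$.
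\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(ii) Since $|D|u||=|Du|$ a.e., we may assume $u\geq0$. Apply Proposition \ref{key} at a maximum point $x_0$ of $u$. The weight $s(\sigma)^{(1-n)p'}$ is positive and strictly decreasing, and $\mu(E)\leq V_k(\lambda)=\mu(\{\sigma<\lambda\})$. Hence
\begin{equation}\label{bath}
\int_Es(\sigma)^{(1-n)p'}\dd\mu\leq\int_{\{\sigma<\lambda\}}s(\sigma)^{(1-n)p'}\dd\mu=n\omega_nG_k(\lambda),
\end{equation}
with equality only if $L=\lambda$ a.e. Therefore
\begin{equation}\label{chain}
\begin{split}
n\omega_nu(x_0)&=-\int_E\partial_\sigma w\;s(\sigma)^{1-n}\dd\mu\\
&\leq\|\partial_\sigma w\|_{L^p(E,\mu)}\Big(\int_Es(\sigma)^{(1-n)p'}\dd\mu\Big)^{\frac1{p'}}\\
&\leq\|Du\|_{L^p(\Sigma)}\big(n\omega_nG_k(\lambda)\big)^{\frac1{p'}},
\end{split}
\end{equation}
which is \eqref{main}.

(i) Take $k=0$ in (ii), so that $G_0(\lambda)=\lambda^\beta/\beta$ and $V_0(\lambda)=\omega_n\lambda^n$. This gives ${\bf(MS)}^1_{{\sf C}_1(p,n)}$. Proposition \ref{low} excludes smaller constants.

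(iii) Suppose that equality holds, first for $u\geq0$. Equality in \eqref{bath} gives $L=\lambda$ a.e., and hence condition (1) of Proposition \ref{rigid}. Equality of the $L^p$ norms in \eqref{chain} gives (2). Equality in H\"older's inequality gives $\partial_\sigma w=-c\,s(\sigma)^{\frac{1-n}{p-1}}$ a.e., with $c>0$. So (3) holds with $v=c\,(G_k(\lambda)-G_k)$, and Proposition \ref{rigid} yields the asserted form. For a general $u$ this applies to $|u|$, and $u$ has constant sign on the connected set $\Omega_u$.

Conversely, a function of the stated form has $\|u\|_\infty=|c|G_k(\lambda)$ and $\|Du\|_p^p=|c|^pn\omega_nG_k(\lambda)$, so equality holds.
\end{proof}

\begin{remark}\rm
The way $H$ enters matters: in ${\bf(MS)}^1_{{\sf C}_1(p,n)}$ one cannot replace $\|Du\|_p^p$ by $\|\nabla u\|_p^p+A\|uH\|_p^p$, however large $A$ is. On the unit sphere of $\mathbb R^{n+1}$, take $u=\int_{d(x_0,\cdot)}^R(\sin t)^{\frac{1-n}{p-1}}\dd t$ on $B(x_0,R)$, with $R$ small. Then
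$$\|u\|_\infty\geq(n\omega_n)^{-\frac1p}G_0(R)^{\frac1{p'}}\|\nabla u\|_p,\qquad\Vol(\Omega_u)\leq\omega_nR^n(1-cR^2)$$
for some $c>0$. On the other hand, $\|uH\|_p^p=O(R^p)\|\nabla u\|_p^p$, and $p>2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
The letter $K$ denotes constants depending only on $p$ and $n$. Apply the construction of Section \ref{S3} to $u_+$ at $x_0$, with $k=0$. On $\Psi(E)$ put
$$b=\sigma^{\beta-1},\qquad\tau=\sigma/\rho\in(0,1].$$
Then $b^{p-1}=\sigma^{1-n}$, $b^p=\sigma^{\beta-n}$ and $Y=\tau^{n-1}Z$. On $\Omega_u\setminus\Psi(E)$ put $\sigma=\infty$, $b=0$ and $Y=0$. Let
$$F=\frac{Du}\beta,\qquad I=\int_{\{y\in\mathbb R^n:|y|<1\}}|y|^{\beta-n}\dd y=\frac{n\omega_n}\beta,$$
and define on $\Omega_u$
$$\mathcal E=\frac{|F|^p}p+\frac{b^p}{p'}+b^{p-1}\langle F,Y\rangle,\qquad\mathcal R=\mathcal E+(1-b^p)_+ .$$
Since $|Y|\leq1$, Young's inequality gives
\begin{equation}\label{young}
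\mathcal E\geq0,\qquad|F|^p\leq K(\mathcal E+b^p).
\end{equation}

\smallskip
{\it Step 1: integral bounds.} By the normalization, $\int_{\Omega_u}|F|^p\dd V=(1+\delta)I$. By \eqref{wder} and the first line of \eqref{chain}, $\int_{\Omega_u}b^{p-1}\langle F,Y\rangle\dd V=-I$. Hence
\begin{equation}\label{ident}
\int_{\Omega_u}\mathcal E\dd V+\frac1{p'}\Big(I-\int_{\Omega_u}b^p\dd V\Big)=\frac Ip\,\delta .
\end{equation}
As $\Psi$ preserves volume, $\int_{\Omega_u}(b^p-1)_+\dd V\leq I-\omega_n$. Since $\Vol(\Omega_u)=\omega_n$, this means that
$$\int_{\Omega_u}(1-b^p)_+\dd V\leq I-\int_{\Omega_u}b^p\dd V .$$
Together with \eqref{ident}, this yields
\begin{equation}\label{int}
\int_{\Omega_u}\mathcal R\dd V\leq K\delta,\qquad I-\int_{\Omega_u}b^p\dd V\leq K\delta .
\end{equation}

\smallskip
{\it Step 2: pointwise bounds on $\Psi(E)$.} Put $\xi=F/b$. Since $p>2$, we have $\frac1p|\xi|^p+\frac1{p'}\geq\frac12|\xi|^2+\frac12$. Therefore
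$$2\mathcal E\geq b^p\big(|\xi+Y|^2+1-|Y|^2\big).$$
From $\langle Y,\nu\rangle=\tau^{n-1}|Z|^2\geq|Y|^2$ we get $|Y-\nu|^2\leq1-|Y|^2$. Also $|Y|^2\leq\tau$. Thus
\begin{equation}\label{pt}
b^p|\xi+\nu|^2\leq4\mathcal E,\qquad b^p(1-\tau)\leq2\mathcal E .
\end{equation}
Moreover, \eqref{flat} and \eqref{rrho} say that
\begin{equation}\label{ratio}
\tau^{n-1}\leq r/\sigma\leq\tau^{-1}.
\end{equation}

\smallskip
{\it Step 3: proof of} (i). Let $\zeta=\min\{r,1\}^{1-\beta}b$. We claim that a.e. in $\Omega_u$,
\begin{equation}\label{claim}
|\Theta|^2+|\Theta|^p\leq K\mathcal R .
\end{equation}

Suppose first that $\mathcal R\leq\frac18$. Then $b^p\geq1-\mathcal R\geq\frac12$, so the point lies in $\Psi(E)$, and $b\geq1-\mathcal R$. By \eqref{pt}, $|\xi+\nu|^2\leq8\mathcal R$ and $1-\tau\leq4\mathcal R\leq\frac12$. As $\zeta=\min\{(r/\sigma)^{1-\beta},b\}$, \eqref{ratio} gives $|\zeta-1|\leq K\mathcal R$. Hence $|\Theta|=|\zeta\xi+\nu|\leq K\sqrt{\mathcal R}$, and \eqref{claim} follows.

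Suppose next that $\mathcal R>\frac18$. We have $\zeta^p\leq2^p+4\mathcal E$. Indeed, this is trivial if $b=0$, it follows from \eqref{ratio} if $\tau\geq\frac12$, and it follows from $\zeta\leq b$ and \eqref{pt} if $\tau<\frac12$. By \eqref{young},
$$|\Theta|^2+|\Theta|^p\leq K(1+\mathcal E+\zeta^p)\leq K\mathcal R .$$
This proves \eqref{claim}, and \eqref{st1} follows from \eqref{int}.

Now let $\mathcal A=\{x\in\Omega_u:\max\{r,\sigma\}\geq1\}$ and $0<\varepsilon\leq1$. The set $\{|\sigma-1|\leq\varepsilon\}$ has volume at most $K\varepsilon$. At any other point of $\mathcal A$ there are two possibilities.
\begin{itemize}
\item If $\sigma>1+\varepsilon$, then $\mathcal R\geq1-(1+\varepsilon)^{\beta-n}\geq\varepsilon/2$.
\item If $\sigma<1-\varepsilon$ and $r\geq1$, then $b\geq1$ and $\tau\leq\sigma/r<1-\varepsilon$. By \eqref{pt}, again $\mathcal R\geq\varepsilon/2$.
\end{itemize}
So $\Vol(\mathcal A)\leq K(\varepsilon+\delta/\varepsilon)$. Optimizing in $\varepsilon$, and using $\Vol(\mathcal A)\leq\omega_n$ when $\delta>1$, we get
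\begin{equation}\label{A}
\Vol(\mathcal A)\leq K\sqrt\delta .
\end{equation}
This contains \eqref{st2}.

\smallskip
{\it Step 4: proof of} (ii). Here $X=r\nu$, and we may take $\phi=\exp_{x_0}$. Let $J\geq1$ be the Jacobian of $\exp_{x_0}$, regarded as a function on $M$. Then $r=e^t$, $W=r^nJ$ and $Q=1$. Consequently $\rho^{n-1}=r^{n-1}J$ and $\sigma\geq r$.

By \eqref{flat}, $J^{-1}=(r/\rho)^{n-1}\geq\tau^{n(n-1)}$ on $\Psi(E)$. Where $\mathcal R\leq\frac18$, it follows that $1-J^{-1}\leq K\mathcal R$. Elsewhere in $\Omega_u$ this bound is trivial. The middle term of \eqref{st3} equals $\int_{\Omega_u}(1-J^{-1})\dd V$, so \eqref{st3} follows from \eqref{int}.

The set $B(x_0,1)\setminus\Omega_u$ has volume at least $\mathcal V$, and a.e. on it $\nabla u=0$ and $|\nabla U|\geq\beta$. This gives the lower bound in \eqref{st4}.

For the upper bound, let $b_0=r^{\beta-1}$ on $B(x_0,1)$ and $b_1=b$ on $\{\sigma<1\}$, both extended by zero to $M$. Since $\sigma\geq r$, we have $0\leq b_1\leq b_0$. Also
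\begin{equation}\label{split}
\beta^{-1}(\nabla u-\nabla U)=(F+b_1\nu)+(b_0-b_1)\nu .
\end{equation}
On $\{\sigma<1\}$ we have $|F+b\nu|^p\leq K\mathcal E$. Indeed, if $b^p\leq\mathcal E$, this follows from \eqref{young}. Otherwise \eqref{young} gives $|\xi|\leq K$, and we use \eqref{pt}. On $\Omega_u\cap\{\sigma\geq1\}\subset\mathcal A$ we have $|F|^p\leq K(\mathcal E+1)$. By \eqref{int} and \eqref{A},
$$\int_M|F+b_1\nu|^p\dd V\leq K(\delta+\sqrt\delta).$$
Next, the layer cake formula and Theorem \ref{comp} (c) give
\begin{align*}
\int_Mb_0^p\dd V&=\Vol(B(x_0,1))+(n-\beta)\int_0^1\Vol(B(x_0,t))\,t^{\beta-n-1}\dd t\\
&\leq\frac n\beta\Vol(B(x_0,1))=I+\frac n\beta\mathcal V .
\end{align*}
By \eqref{int}, $\int_Mb_1^p\dd V\geq I-K\delta-\Vol(\mathcal A)$. Since $(b_0-b_1)^p\leq b_0^p-b_1^p$, we obtain
$$\int_M(b_0-b_1)^p\dd V\leq K(\mathcal V+\delta+\sqrt\delta).$$
In view of \eqref{split}, this proves \eqref{st4}.

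\smallskip
{\it Step 5: proof of} (iii). In $\mathbb R^n$, take $x_0=0$ and $u_\varepsilon=U\circ A_\varepsilon$, where $A_\varepsilon={\rm diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$. A change of variables shows that $1+\delta(u_\varepsilon)$ is the mean of $|A_\varepsilon\theta|^p$ over $\mathbb S$. This is a smooth even function of $\varepsilon$, so $\delta(u_\varepsilon)=O(\varepsilon^2)$.

Let $\varepsilon>0$ be small. The part of the ellipsoid $\Omega_{u_\varepsilon}$ outside the unit ball has volume at least $c\varepsilon$, with $c>0$ independent of $\varepsilon$. On this part $\nabla U=0$ and $|\nabla u_\varepsilon|\geq\beta/2$. So the quantities estimated in \eqref{st2} and \eqref{st4} are at least of order $\varepsilon$.

At $x=r\theta$ with $r<\frac12$ we have $\Theta=\theta-|A_\varepsilon\theta|^{\beta-2}A_\varepsilon^2\theta$. Its component orthogonal to $\theta$ equals that of $-2\varepsilon(\theta_1,-\theta_2,0,\dots,0)$, up to $O(\varepsilon^2)$. So the integral in \eqref{st1} is at least of order $\varepsilon^2$.
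\end{proof}

\section{Sharp Morrey-Sobolev inequality with $L^q$-bound}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Write ${\sf C}_2={\sf C}_2(p,q,n)$. As in the proof of Theorem \ref{T1}, it suffices to consider $u\geq0$, $u\not\equiv0$.

(i) Apply Proposition \ref{key} with $k=0$ at a maximum point $x_0$, and extend each $w_\theta$ by zero. For a.e. $\theta$, the radial function $w_\theta(|\cdot|)$ belongs to $W^{1,p}_c(\mathbb R^n)$, and its maximum is $u(x_0)$. Put
$$N_0(\theta)=n\omega_n\int_0^\infty w_\theta^q\,\sigma^{n-1}\dd\sigma,\qquad N_1(\theta)=n\omega_n\int_0^\infty|w_\theta'|^p\sigma^{n-1}\dd\sigma,$$
and let $\alpha_0=\frac{1-\eta}q$ and $\alpha_1=\frac\eta p$. By the definition of ${\sf C}_2$,
\begin{equation}\label{ray}
u(x_0)\leq{\sf C}_2N_0(\theta)^{\alpha_0}N_1(\theta)^{\alpha_1}\quad\text{for a.e. }\theta .
\end{equation}
By Proposition \ref{key}, the means over $\mathbb S$ satisfy
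\begin{equation}\label{means}
\overline N_0=\int_Ew^q\dd\mu\leq\|u\|_{L^q(\Sigma)}^q,\qquad\overline N_1=\int_E|\partial_\sigma w|^p\dd\mu\leq\|Du\|_{L^p(\Sigma)}^p .
\end{equation}
Raise \eqref{ray} to the power $1/(\alpha_0+\alpha_1)$, average over $\mathbb S$, and apply H\"older's inequality. The result is
$$u(x_0)\leq{\sf C}_2\overline N_0^{\,\alpha_0}\overline N_1^{\,\alpha_1}\leq{\sf C}_2\|u\|_{L^q(\Sigma)}^{1-\eta}\|Du\|_{L^p(\Sigma)}^\eta .$$
Proposition \ref{low} shows that the constant is optimal.

(ii) Suppose that equality holds. Then both inequalities in \eqref{means} are equalities, which gives conditions (1) and (2) of Proposition \ref{rigid}. Moreover, \eqref{ray} is an equality for a.e. $\theta$, and equality in H\"older's inequality makes $N_0/N_1$ a.e. constant. Hence $N_0$ and $N_1$ are both constant on a set of full measure on which \eqref{ray} is an equality.

Suppose that $w_\theta\neq w_{\theta'}$ for two directions in this set. Their derivatives differ, because their values at $0$ agree. The radial function with profile $\frac12(w_\theta+w_{\theta'})$ takes the value $u(x_0)$ at the origin. Its $L^q$ norm is at most $N_0^{1/q}$, since $q\geq1$. By strict convexity, the $L^p$ norm of its gradient is less than $N_1^{1/p}$. This contradicts the definition of ${\sf C}_2$.

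So almost all $w_\theta$ equal one profile $v$, and $v(|\cdot|)$ is a Euclidean extremal. Since $L(\theta)$ is the first zero of $w_\theta$, condition (3) holds too, and Proposition \ref{rigid} gives the asserted form of $u$. Conversely, on a $0$-model ball $H=0$ and all the norms equal their Euclidean values, so functions of that form give equality.
\end{proof}

\end{document}
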